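# Two congruences prove the Benaych-Georges–Nadakuditi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges and Nadakuditi found the almost sure limits of the largest singular values of a rectangular random matrix under an independent low rank perturbation. We give a short proof of their theorem. Two congruences yield an exact formula for the difference between the $i$-th perturbed singular value and any real point $z$ above the unperturbed spectrum. An outlier is located by substituting its predicted position for $z$. There are no determinants, analytic functions or eigenvalue counts, and repeated spikes need no separate treatment. The tools are the min–max principle and a fourth moment computation. We also prove the accompanying theorems on singular vectors and on the smallest singular values.

## 1. The theorem

Singular values $\sigma_i$ and eigenvalues $\lambda_i$ are listed in decreasing order, and $\|\cdot\|$ is the Euclidean or operator norm.

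Let $X=X_n$ be a real or complex $n\times m$ random matrix, where $m=m_n\ge n$ and $n/m\to c\in[0,1]$. Assume that almost surely:

- **(A1)** $\frac1n\sum_j\delta_{\sigma_j(X)}$ converges weakly to a nonrandom, compactly supported probability measure $\mu$.
- **(A2)** $\|X\|\to b:=\max\operatorname{supp}\mu$.

Let $G_u$ and $G_v$ be $n\times r$ and $m\times r$ matrices, independent of each other and of $X$. Their entries are i.i.d. with a fixed law $\nu$ on $\mathbb R$ or $\mathbb C$.

- **(A3)** $\nu$ has mean zero, variance one and a finite eighth moment.

In the *i.i.d. model*, $U=G_u/\sqrt n$ and $V=G_v/\sqrt m$. In the *orthonormalized model*, $U$ and $V$ are obtained from $G_u$ and $G_v$ by Gram–Schmidt. Their columns are denoted $u_j$ and $v_j$. Nothing is assumed about the joint law for different $n$.

Fix $\theta_1\ge\dots\ge\theta_r>0$, put $\theta_i=0$ for $i>r$, and set
$$\Theta=\operatorname{diag}(\theta_1,\dots,\theta_r),\qquad P=U\Theta V^*,\qquad Y=X+P .$$
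For $z>b$ define
$$\varphi(z)=\int\frac{z}{z^2-t^2}\,d\mu(t),\qquad \psi(z)=c\,\varphi(z)+\frac{1-c}{z},\qquad D(z)=\varphi(z)\psi(z).$$
These functions are positive, have negative derivatives, and vanish at infinity. Put $\bar\theta=D(b^+)^{-1/2}$, with $\infty^{-1/2}=0$. If $\theta_i>\bar\theta$, there is a unique $\rho_i>b$ with $\theta_i^2D(\rho_i)=1$. If $\theta_i\le\bar\theta$, then $\theta_i^2D(z)<1$ for all $z>b$.

**Theorem 1 (main theorem).** *In both models, for every fixed $i\ge1$, almost surely*
$$\sigma_i(Y)\longrightarrow\begin{cases}\rho_i=D^{-1}(1/\theta_i^2)&\text{if }\theta_i>\bar\theta,\\ b&\text{otherwise.}\end{cases}$$

This is Theorem 2.8 of Benaych-Georges and Nadakuditi [BN12]. They assume that $\nu$ satisfies a log-Sobolev inequality. That gives sub-Gaussian tails [AGZ, Lemma 2.3.3], so their hypothesis implies (A3).

## 2. Earlier proofs, and what is new

The phase transition was first found, for spiked covariance matrices, by Baik, Ben Arous and Péché [BBP]. There are two main approaches to Theorem 1.

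**Zeros of a determinant.** The proof in [BN12] identifies the outliers with the zeros of a $2r\times2r$ determinant. It proves uniform convergence on a complex domain, using concentration estimates from [BGM]. It then applies a continuity lemma for zeros, modelled on [BN11]. Repeated values of $\theta_i$ need a further approximation argument. A determinant equation is also the starting point of [CCHM].

**Counting on the real line.** The simplest earlier method that I know for general noise is due to Huang [Hu], in the Hermitian case. Shmalo [Sh] adapted it to rectangular matrices in 2026. One expresses the number of outliers above $z$ through the inertia of an auxiliary matrix and controls this count by monotonicity in $z$. One then compares it with a deterministic count on both sides of $\rho_i$. This handles repeated spikes and growing rank. The outlier theorems of [Sh] are stated in probability, for orthonormal $U,V$, with $c>0$ and $D(b^+)<\infty$.

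For particular ensembles there are also min–max arguments [Pe] and spectral measure arguments [No].

**What is new.** We replace the deterministic part of these proofs by one formula (Proposition 3):
$$\sigma_i(Y)-z=\tau\,\bigl(s\,\theta_i\sqrt{D(z)}-1\bigr),\qquad 0<\tau<2z,\quad |s-1|\le\varepsilon .$$
Here $\varepsilon$ is the error in a law of large numbers at the single point $z$.

| Step | Determinant proof | Counting proof | This proof |
|---|---|---|---|
| Reduction | determinant equation | auxiliary matrix and its inertia | one factorization |
| Locating an outlier | continuity of analytic zeros | monotonicity in $z$, two-sided bracketing | put $z=\rho_i$ |
| Matching it with the index $i$ | multiplicities, then perturbation of ties | comparison of counts | already in the formula |

An inertia count says on which side of $z$ a singular value lies, so $z$ has to be varied. The formula gives the distance to $z$, so one evaluation is enough.

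The proof of Theorem 1 is in Sections 3–5 and quotes no result of random matrix theory. The method also gives three improvements on [BN12]:

- An eighth moment replaces the log-Sobolev inequality.
- There is a finite-$n$ error bound, (7), whose constant does not involve the rank, the gaps or the other spikes.
- Subcritical singular vectors are treated for every rank, instead of $r=1$ only (Section 6).

The fluctuation results of [BN12] need additional hypotheses and are not considered here.

**Credit for the tools.** The Hermitian dilation and the compressed resolvent are used as in [BN12]. Sandwiching a perturbation between square roots of the resolvent is the Birman–Schwinger device [Bi, Sc]. Lemma 2 is Ostrowski's quantitative law of inertia [Os], which has also been used for random kernel matrices (see [AD]). The averaging over subsets in Lemma 4 is the standard decoupling trick [Ve, §6.1]. We prove everything that we use from these sources.

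## 3. An exact formula

**Lemma 2 (Ostrowski).** *Let $M$ be Hermitian. Let $S$ be a square matrix of the same size such that the eigenvalues of $S^*S$ lie in $[\ell,L]$, where $\ell>0$. Then for each $i$ there is $s\in[\ell,L]$ with $\lambda_i(SMS^*)=s\,\lambda_i(M)$.*

*Proof.* With $y=S^*x$,
$$\frac{x^*SMS^*x}{x^*x}=\frac{y^*y}{x^*x}\cdot\frac{y^*My}{y^*y},$$
and the first factor lies in $[\ell,L]$. The map $S^*$ permutes the subspaces of dimension $i$. The functions $t\mapsto\min(\ell t,Lt)$ and $t\mapsto\max(\ell t,Lt)$ are increasing. So the min–max principle places $\lambda_i(SMS^*)$ between $\ell\lambda_i(M)$ and $L\lambda_i(M)$. ∎

Set
$$H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\quad W=\begin{pmatrix}U&0\\0&V\end{pmatrix},\quad J=\begin{pmatrix}0&\Theta\\\Theta&0\end{pmatrix},\quad R(z)=(z-H)^{-1}.$$
The eigenvalues of $H$ are the numbers $\pm\sigma_j(X)$ and $m-n$ zeros. In the same way, $J$ has eigenvalues $\pm\theta_1,\dots,\pm\theta_r$, and
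$$H+WJW^*=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}$$
has $i$-th eigenvalue $\sigma_i(Y)$ for $i\le n$.

The next statement is deterministic. It holds for arbitrary $X,U,V$ with $r\le n\le m$.

**Proposition 3.** *Let $z>\|X\|$, let $p,q>0$, and put $\Delta=\operatorname{diag}(pI_r,qI_r)$. Suppose that*
$$\varepsilon:=\bigl\|\Delta^{-1/2}W^*R(z)W\Delta^{-1/2}-I\bigr\|<1 .$$
*Then for each $i\le n$ there are $\tau\in(0,2z)$ and $s\in[1-\varepsilon,1+\varepsilon]$ with*
$$\sigma_i(Y)-z=\tau\,\bigl(s\,\theta_i\sqrt{pq}-1\bigr).\tag{1}$$

*Proof.* The matrix $A=z-H$ has its eigenvalues in $(0,2z)$. Put $B=A^{-1/2}W\Delta^{-1/2}$, so that $\|B^*B-I\|=\varepsilon<1$. Complete $B$ to a square matrix $S$ by appending an orthonormal basis of $(\operatorname{ran}B)^\perp$. Then $S^*S=B^*B\oplus I$ has its eigenvalues in $[1-\varepsilon,1+\varepsilon]$. Since $\Delta^{1/2}J\Delta^{1/2}=\sqrt{pq}\,J$,
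$$H+WJW^*-z=A^{1/2}\Bigl(\sqrt{pq}\;S\,(J\oplus0)\,S^*-I\Bigr)A^{1/2}.$$
The $i$-th eigenvalue of $J\oplus0$ is $\theta_i$. By Lemma 2 for $S$, that of the bracket is $s\theta_i\sqrt{pq}-1$. By Lemma 2 for $A^{1/2}$, that of the right side is $\tau(s\theta_i\sqrt{pq}-1)$. That of the left side is $\sigma_i(Y)-z$. ∎

## 4. A law of large numbers

**Lemma 4.** *Let $F=F_n$ be a square matrix of size $n+m$ that is a function of $X_n$. Let $F_{11}$ and $F_{22}$ be its diagonal blocks, of sizes $n$ and $m$. Suppose that almost surely*
$$\sup_n\|F\|<\infty,\qquad \tfrac1n\operatorname{tr}F_{11}\to p,\qquad \tfrac1m\operatorname{tr}F_{22}\to q .$$
*Then in both models $W^*FW\to\Delta:=\operatorname{diag}(pI_r,qI_r)$ almost surely.*

*Proof.* If the $\xi_k$ are independent and centered with $\mathbb E|\xi_k|^4\le K$, then
$$\mathbb E\Bigl|\sum_k a_k\xi_k\Bigr|^4\le3K\Bigl(\sum_k|a_k|^2\Bigr)^2,\tag{2}$$
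because only terms whose four indices pair up survive in the expansion.

Consider first the i.i.d. model. Every entry of $W^*FW$ has the form $x^*My$, where $M$ is a block of $F$ and $x,y$ are among the $2r$ independent vectors $u_j,v_j$. For now, let $M$ be deterministic with $\|M\|\le1$.

For an off-diagonal entry, $x$ and $y$ are independent. Conditioning on $y$ and using (2) gives
$$\mathbb E|x^*My|^4\le Cn^{-2}\,\mathbb E\|y\|^4\le C'n^{-2},\tag{3}$$
with constants depending only on $\nu$.

For a diagonal entry, $x=y$ has $d\in\{n,m\}$ coordinates. Let $x_E$ be $x$ with the coordinates outside $E$ set to zero. A given pair $k\ne l$ satisfies $k\in E$, $l\notin E$ for a quarter of the sets $E\subset\{1,\dots,d\}$. Hence
$$x^*Mx-\frac{\operatorname{tr}M}{d}=\sum_kM_{kk}\Bigl(|x_k|^2-\frac1d\Bigr)+\frac4{2^d}\sum_Ex_E^*Mx_{E^c}.$$
The first sum has $L^4$ norm $O(n^{-1/2})$, by (2) and (A3). So does each $x_E^*Mx_{E^c}$, uniformly in $E$, by the computation (3), since $x_E$ and $x_{E^c}$ are independent. By the triangle inequality, so does the left side.

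Now condition on $X_n$ and apply these bounds to the blocks of $F/(1+\|F\|)$. Every entry of
$$\frac{W^*FW-\operatorname{diag}\bigl((\tfrac1n\operatorname{tr}F_{11})I_r,\ (\tfrac1m\operatorname{tr}F_{22})I_r\bigr)}{1+\|F\|}$$
has fourth moment $O(n^{-2})$. This is summable, so the entries tend to zero almost surely. This proves the lemma in the i.i.d. model.

Taking $F=I$ gives $W^*W\to I$, so Gram–Schmidt is well defined for large $n$. It replaces $W$ by $WT$, where $T$ has two diagonal $r\times r$ blocks and $T^*W^*WT=I$. Thus $TT^*=(W^*W)^{-1}\to I$, and so $T^*T\to I$. Since $T$ commutes with $\Delta$, we get $T^*W^*FWT=T^*T\Delta+o(1)\to\Delta$. ∎

Fix $z>b$. By (A2), $R(z)$ exists and is bounded for large $n$; set it to $0$ when it does not exist. From $R(z)=(z+H)(z^2-H^2)^{-1}$, its diagonal blocks are
$$z(z^2-XX^*)^{-1}\qquad\text{and}\qquad z(z^2-X^*X)^{-1}.$$
The matrix $X^*X$ has the eigenvalues of $XX^*$ and $m-n$ further zeros. So by (A1) and (A2), the normalized traces of the two blocks tend to $\varphi(z)$ and $\psi(z)$. Lemma 4 gives, almost surely,
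$$W^*R(z)W\to\operatorname{diag}\bigl(\varphi(z)I_r,\ \psi(z)I_r\bigr).\tag{4}$$

We will only use rational $z$ and the points $\rho_i$. All limits below therefore hold on a single event of probability one.

## 5. Proof of Theorem 1

Fix $z>b$ and apply Proposition 3 with $p=\varphi(z)$ and $q=\psi(z)$. By (4), $\varepsilon\to0$. So for large $n$,
$$\sigma_i(Y)-z=\tau_n\bigl(\theta_i\sqrt{D(z)}-1+o(1)\bigr),\qquad 0<\tau_n<2z.\tag{5}$$

If $\theta_i>\bar\theta$, take $z=\rho_i$. The bracket tends to zero, so $\sigma_i(Y)\to\rho_i$.

If $\theta_i\le\bar\theta$, the bracket is eventually negative for each $z>b$, so $\limsup\sigma_i(Y)\le b$. For the lower bound, $X$ and $Y$ agree on $\ker V^*$, which has codimension at most $r$. By min–max,
$$\sigma_i(Y)\ge\sigma_{i+r}(X).\tag{6}$$
For each $\delta>0$, (A1) shows that a positive fraction of the singular values of $X$ eventually exceed $b-\delta$. Hence $\liminf\sigma_i(Y)\ge b$. ∎

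**Remark.** Let $\theta_i>\bar\theta$, and let $\varepsilon$ be the error in Proposition 3 at $z=\rho_i$, $p=\varphi(\rho_i)$, $q=\psi(\rho_i)$. Whenever $\|X\|<\rho_i$ and $\varepsilon<1$, formula (1) gives the deterministic bound
$$|\sigma_i(Y)-\rho_i|\le2\rho_i\,\varepsilon .\tag{7}$$

## 6. Singular vectors

For $E\subset\{1,\dots,r\}$, let $\Pi^u_E$ and $\Pi^v_E$ be the orthogonal projections onto $\operatorname{span}\{u_j:j\in E\}$ and $\operatorname{span}\{v_j:j\in E\}$.

**Theorem 5.** *Fix $i\ge1$ and put $\sigma=\sigma_i(Y)$. Let $\tilde u,\tilde v$ be any unit vectors with $Y\tilde v=\sigma\tilde u$ and $Y^*\tilde u=\sigma\tilde v$. In both models the following hold almost surely.*

*(a) Suppose $\theta_i>\bar\theta$, and let $E=\{j:\theta_j=\theta_i\}$. Then*
$$\|\Pi^u_E\tilde u\|^2\to\frac{-2\varphi(\rho_i)}{\theta_i^2D'(\rho_i)},\qquad \|\Pi^v_E\tilde v\|^2\to\frac{-2\psi(\rho_i)}{\theta_i^2D'(\rho_i)}.$$
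*The vectors $\Pi^u_{E^c}\tilde u$, $\Pi^v_{E^c}\tilde v$ and $\Pi^u_E\bigl(\varphi(\rho_i)P\tilde v-\tilde u\bigr)$ tend to zero in norm.*

*(b) Suppose $\theta_i\le\bar\theta$ and $\varphi'(b^+)=-\infty$. Then the projections of $\tilde u$ onto $\operatorname{ran}U$ and of $\tilde v$ onto $\operatorname{ran}V$ tend to zero in norm.*

Part (a) is Theorem 2.9 of [BN12]. The case $r=i=1$ of (b) gives their Theorem 2.10, since $\ker(\theta_1^2-PP^*)\subset\operatorname{ran}U$ and $\ker(\theta_1^2-P^*P)\subset\operatorname{ran}V$.

As in [BN12] and [Hu], we project the eigenvector equation and take its norm. We do so at a fixed $z$ instead of the random point $\sigma$. This avoids uniform convergence and covers both parts.

*Proof.* The diagonal blocks of $R(z)^2$ are $(z^2+XX^*)(z^2-XX^*)^{-2}$ and the same expression in $X^*X$. Since $\frac{z^2+t^2}{(z^2-t^2)^2}=-\partial_z\frac{z}{z^2-t^2}$, Lemma 4 gives
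$$W^*R(z)^2W\to-\operatorname{diag}\bigl(\varphi'(z)I_r,\ \psi'(z)I_r\bigr).\tag{8}$$

Put $\alpha=U^*\tilde u$ and $\beta=V^*\tilde v$. Since $W^*W\to I$, these vectors are bounded. For the same reason, $\|\Pi^u_Ex\|^2=\sum_{j\in E}|u_j^*x|^2+o(1)$ for any $E$ and bounded $x$, and likewise for $\Pi^v_E$. So it suffices to study $\alpha$ and $\beta$.

The vector $w=\binom{\tilde u}{\tilde v}$ has $\|w\|^2=2$ and satisfies $(\sigma-H)w=WJW^*w$. For fixed $z>b$ this reads
$$w-e=R(z)W\binom{\Theta\beta}{\Theta\alpha},\qquad e:=(z-\sigma)R(z)w .$$
Multiplying by $W^*$ and using (4) gives
$$\binom\alpha\beta-W^*e=\binom{\varphi(z)\Theta\beta}{\psi(z)\Theta\alpha}+o(1).\tag{9}$$
Taking squared norms instead and using (8) gives
$$\|w-e\|^2=-\varphi'(z)\|\Theta\beta\|^2-\psi'(z)\|\Theta\alpha\|^2+o(1).\tag{10}$$

(a) Take $z=\rho_i$ and evaluate all functions there. By Theorem 1, $\|e\|\to0$. Substituting each row of (9) into the other shows that $(I-D\Theta^2)\alpha$ and $(I-D\Theta^2)\beta$ tend to zero. As $D=\theta_i^{-2}$, we get $\alpha_j,\beta_j\to0$ for $j\notin E$. The first row also gives
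$$U^*(\varphi P\tilde v-\tilde u)=\varphi\Theta\beta-\alpha+o(1)\to0 .$$

It follows that $\alpha=\theta_i\varphi\beta+o(1)$. Put $\kappa=\|\alpha\|^2/\varphi$. Since $\theta_i^2\varphi\psi=1$, we have $\|\beta\|^2=\kappa\psi+o(1)$. Now (10) becomes
$$2=-\theta_i^2(\varphi'\psi+\varphi\psi')\kappa+o(1).$$
Thus $\kappa\to-2/(\theta_i^2D')$, which proves (a).

(b) Now $\sigma\to b$ and $\|R(z)\|\to1/(z-b)$, so $\|e\|\le\sqrt2+o(1)$. By (10),
$$\limsup_n\Bigl(|\varphi'(z)|\,\|\Theta\beta\|^2+|\psi'(z)|\,\|\Theta\alpha\|^2\Bigr)\le8 .$$
Letting $z\downarrow b$ gives $\beta\to0$. If $c>0$, then $\psi'(b^+)=-\infty$ too, and so $\alpha\to0$.

If $c=0$, then $\psi(z)=1/z$, and (8) gives $\|R(z)\binom0V\|\to1/z$. The lower half of $W^*e$ therefore has norm at most $\sqrt2(z-b)/z+o(1)$. The second row of (9) now gives $\limsup\|\Theta\alpha\|\le\sqrt2(z-b)$. Let $z\downarrow b$. ∎

## 7. The smallest singular values of square matrices

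Let $m=n$, and replace (A2) by the assumption that $\sigma_n(X)\to a:=\min\operatorname{supp}\mu>0$ almost surely. Define $\varphi$ on $(0,a)$ by the same integral, and put $\psi=\varphi$ and $D=\varphi^2$. On this interval $\varphi<0$, and $|\varphi|$ increases strictly from $0$. Put $\underline\theta=1/|\varphi(a^-)|$.

**Theorem 6.** *In both models, for every fixed $i\ge1$, the following hold almost surely.*

*(a) If $\theta_i>\underline\theta$, then $\sigma_{n+1-i}(Y)$ tends to the solution $\rho\in(0,a)$ of $\theta_i|\varphi(\rho)|=1$. Its singular vectors satisfy the conclusions of Theorem 5(a) at $\rho$. In particular, both squared projections tend to $-1/(\theta_i^2\varphi'(\rho))$.*

*(b) Otherwise $\sigma_{n+1-i}(Y)\to a$. If also $\varphi'(a^-)=-\infty$, its singular vectors satisfy the conclusion of Theorem 5(b).*

This covers Theorems 2.13–2.15 of [BN12]. The preprint prints them without the absolute values and without the factor $\theta_i^2$. The former are needed because $\varphi<0$, and the latter is needed for scale invariance.

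*Proof.* Lemma 4 with $F=H^{-1}$, whose diagonal blocks vanish, gives $V^*X^{-1}U\to0$. By the Woodbury identity, $Y$ is invertible for large $n$, and in operator norm
$$Y^{-1}=X^{-1}-X^{-1}U(\Theta^{-1}+V^*X^{-1}U)^{-1}V^*X^{-1}=X^{-1}+U'\Theta V'^*+o(1),$$
where $U'=-X^{-1}U$ and $V'=(X^*)^{-1}V$.

Fix $z\in(0,a)$. Form $H'$ and $W'$ from $X^{-1},U',V'$ as in Section 3. Then $W'^*(z^{-1}-H')^{-1}W'=W^*FW$, where $F$ depends only on $X$, is bounded for large $n$, and has diagonal blocks
$$z(XX^*-z^2)^{-1}\qquad\text{and}\qquad z(X^*X-z^2)^{-1}.$$
By Lemma 4, $W^*FW\to|\varphi(z)|I$. Proposition 3 at the point $1/z$, with $p=q=|\varphi(z)|$, gives
$$\frac1{\sigma_{n+1-i}(Y)}-\frac1z=\tau_n\bigl(\theta_i|\varphi(z)|-1\bigr)+o(1),\qquad 0<\tau_n<2/z .$$

In case (a), take $z=\rho$. In case (b), the bracket is negative for every $z<a$, so $\liminf\sigma_{n+1-i}(Y)\ge a$. Also $\sigma_{n+1-i}(Y)\le\sigma_{n+1-i-r}(X)\to a$, by (A1) and by (6) with $X$ and $Y$ exchanged.

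Finally, for $z\in(0,a)$ we have $\|R(z)\|\to1/(a-z)$, so (4) and (8) hold there. The proof of Theorem 5 then applies with $c=1$, and with $z\uparrow a$ in place of $z\downarrow b$. ∎
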